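\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\poin}{\mathcal{P}}
\newcommand{\jac}{\mathcal{J}}
\newcommand{\ve}{\mathcal{V}ec^{\mathcal{H}}}
\newcommand{\ka}{\kappa}

\title{A SPLITTING PRINCIPLE FOR CYCLES ON THE UNIVERSAL STACK OF RANK TWO BUNDLES}
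\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Saha conjectured that the rational Chow ring of the universal stack of vector bundles over hyperelliptic curves maps isomorphically onto the tautological cohomology of any fiber. We give a short proof in rank two which treats all genera and degrees at once. The main step shows that a cycle on the stack vanishes if it vanishes on direct sums of line bundles. We also derive generators and relations by hand.
\end{abstract}
\maketitle

\section*{Introduction}

The cohomology of the stack $Bun_{r,d}C$ of bundles of rank $r$ and degree $d$ on a curve $C$ was determined by Atiyah and Bott \cite{AB}. Its Chow ring is much less accessible, since it contains the Chow ring of the Jacobian. The picture simplifies for cycles that extend over the stack $\h_g$ of hyperelliptic curves. Let $\ve(r,d,g)\to\h_g$ be the stack with fibers $Bun_{r,d}C$. Larson computed its Chow ring in rank one \cite{Lar}, and Saha proposed the following.

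\begin{conj}[{\cite[Conjecture A]{Sah}}]
Let $C$ be a hyperelliptic curve of genus $g\geq 2$ and let $d\in\Z$. Restriction followed by the cycle class map,
$$A^*(\ve(r,d,g))\to H^*(Bun_{r,d}C),$$
is injective, and its image is the subring $H^*_\ka$ generated by the twisted-kappa classes.
\end{conj}

The main theorem of \cite{Sah} is the case $r=g=2$. Its proof starts from the Chow ring of the stable locus, found in \cite{Sah25}. It then adds the Harder--Narasimhan strata, compares Hilbert series by computer, and reaches even degree through a Hecke correspondence. Ghosh and Saha \cite{GS} extended the theorem to all genera. In odd degree they lift a decomposition of the motive of the space of stable bundles to families of curves, using a nilpotence theorem for relative motives, and apply results of Tavakol \cite{Tav}. Even degree requires a further argument adapted from Canning and Larson \cite{CL}. We give a simpler proof of the theorem of \cite{Sah,GS}.

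\begin{mainthm}\label{A}
The conjecture holds for $r=2$, for all $g\geq2$ and all $d\in\Z$.
\end{mainthm}

Our proof makes no use of stability, motives, Hilbert series or the parity of $d$. In \cite{Sah}, products of two Jacobians account for the unstable strata. We show that they detect every cycle on the stack, for any family of pointed curves.

\begin{mainthm}\label{B}
Let $\mC\to B$ be a family of smooth projective connected curves with a section, over a smooth variety. Let $J\to B$ be its Jacobian, and let $\V_B$ be the stack of bundles of rank two and degree $d$ on its fibers. Pullback to direct sums of line bundles of degrees $e$ and $d-e$ defines an injection
$$\rho:A^*(\V_B)\hookrightarrow\prod_{e\in\Z}A^*(J\times_BJ)[t_1,t_2].$$
The same holds with $H^*$ in place of $A^*$.
\end{mainthm}

This reduces Theorem \ref{A} to a statement about $2g$ points on a curve $y^2=h(z)$, which we prove by Lagrange interpolation. Apart from basic facts on Chow rings, Jacobians and Quot schemes, we quote two results: the Atiyah--Bott theorem and Weyl's first fundamental theorem for the symplectic group. They are needed only to identify the image.

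To state the resulting presentation, define classes in $A^*(\ve(2,d,g))$ by
\begin{equation}\label{eq:gens}
\begin{gathered}
a_1=\frac{\ka_{0,1,0}}{2g-2},\qquad a_2=\frac{\ka_{0,0,1}}{2g-2},\qquad f_2=\ka_{-1,0,1},\\
x_1=da_1-\tfrac12\ka_{-1,2,0},\qquad x_2=a_2f_2-\tfrac12\ka_{-1,0,2},\qquad x_3=a_1f_2+da_2-\ka_{-1,1,1}.
\end{gathered}
\end{equation}

\begin{mainthm}\label{C}
Let $I_g$ be the ideal generated by the coefficients of $(x_1u^2+x_3uv+x_2v^2)^{g+1}$, viewed as a polynomial in $u,v$. For all $g\geq2$ and $d\in\Z$,
$$A^*(\ve(2,d,g))\simeq\Q[a_1,a_2,f_2,x_1,x_2,x_3]/I_g.$$
With $\partial_i=\partial/\partial a_i$, the twisted-kappa classes are
\begin{equation}\label{eq:kappa}
\begin{gathered}
\ka_{-1,m,n}=(d\,\partial_1+f_2\partial_2-x_1\partial_1^2-x_3\partial_1\partial_2-x_2\partial_2^2)(a_1^ma_2^n),\\
\ka_{0,m,n}=(2g-2)a_1^ma_2^n,\qquad \ka_{i,m,n}=0\ \text{ for }i\geq1.
\end{gathered}
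\end{equation}
\end{mainthm}

For $g=2$ this is \cite[Theorems B and C]{Sah}; see Remark \ref{rem:genus2}. Generators and relations in odd degree and any genus are also obtained in \cite{GS}.

Several of our tools come from earlier work. The approximation of the stack by Quot schemes is due to Bifet, Ghione and Letizia \cite{BGL}. Hoskins and Pepin Lehalleur \cite{HPL}, following Laumon and Heinloth, replaced these Quot schemes by schemes of flags. In cohomology, restriction to split bundles is used in \cite{Hei,HS} to show that the Atiyah--Bott classes are independent, and Lemma \ref{lem:flag} is an elementary form of torus localization. Theorem \ref{thm:powers} is a variant of results in \cite{CL,Tav,GS}. Its proof below is self-contained, but borrows the induction by excision from \cite{CL} and the relations from \cite{Tav}. The description of the image as a ring of invariants appears in \cite{GS}, and the K\"unneth computation of the kappa classes in \cite[\S5]{Sah}.

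\subsection*{Notation}
We work over $\mathbb{C}$, and Chow and cohomology rings have rational coefficients. Varieties are irreducible and quasi-projective. If $\e$ is the universal bundle and $K$ is the relative canonical class of the universal curve $\pi$, the twisted-kappa classes are
$$\ka_{i,m,n}=\pi_*\big(K^{i+1}c_1(\e)^mc_2(\e)^n\big),\qquad i\geq-1,\quad m,n\geq0.$$

Given $\mC\to B$, we write $\mC^n$ for its $n$-th fiber power. A \emph{family} over a smooth variety $S\to B$ is a rank two bundle $E$ on $\mC_S=\mC\times_BS$. It is \emph{split} if it is a direct sum of two line bundles. If $E$ has degree $d$ on the fibers and $\alpha$ is a class on $\V_B$, then $\alpha(E)$ denotes the pullback of $\alpha$ to $S$. The following standard facts hold for both $A^*$ and $H^*$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{If $\alpha(E)=0$ for every family $E$ of degree $d$, then $\alpha=0$.} Indeed, in each degree the groups of $\V_B$ are the inverse limits of those of its finite type open substacks. These substacks are smooth quotients $[X/GL_n]$, and their groups are computed on the smooth varieties that approximate the Borel construction \cite{EG}.
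\item\label{F2} \emph{Pullback along a surjective projective morphism $\phi$ of smooth varieties is injective.} Indeed, if $\zeta$ is relatively ample and $k$ is the relative dimension, then $\phi_*(\zeta^k\phi^*\alpha)$ is a positive multiple of $\alpha$. With $k=0$, this argument also applies to finite \'etale covers of stacks.
\end{enumerate}

\section{Powers of the curve and products of Jacobians}\label{sec:powers}

Let $B\subset\mathbb{A}^{2g+1}$ be the space of monic squarefree polynomials $h$ of degree $2g+1$. Let $\mC\to B$ be the family of smooth projective curves $y^2=h(z)$, and let $w$ be its section at infinity. Every hyperelliptic curve of genus $g$ occurs as a fiber.

Fix a fiber $C$. Put $H=H^1(C)$, let $o\in H^2(C)$ be the class of a point, and choose a symplectic basis $\gamma_1,\dots,\gamma_{2g}$ of $H$, with $\gamma_l\gamma_{l+g}=o$. We identify $H^1(J_C)$ with $H$ by the Abel--Jacobi map. The group $G=Sp(H)$ then acts on the rings $H^*(C^n)$ and $H^*(J_C\times J_C)=\Lambda^*(H\oplus H)$.

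\begin{definition}
For $i\neq j$, let $o_i$, $\Delta_{ij}$ and $\tilde\Delta_{ij}$ be the divisors in $\mC^n$ where $p_i=w$, where $p_i=p_j$, and where $p_i$ is conjugate to $p_j$. Put $\tau_{ij}=\Delta_{ij}-o_i-o_j$.
\end{definition}

Write $p_i=(z_i,y_i)$. The divisor of the function $z_i-z_j$ gives, in $A^1(\mC^n)$,
\begin{equation}\label{eq:div}
\Delta_{ij}+\tilde\Delta_{ij}=2o_i+2o_j,\qquad\text{so that}\qquad\tau_{ij}=\tfrac12(\Delta_{ij}-\tilde\Delta_{ij}).
\end{equation}

\begin{theorem}\label{thm:powers}
For $n\leq2g$, the ring $A^*(\mC^n)$ is generated by the $o_i$ and $\tau_{ij}$, and it injects into $H^*(C^n)^G$.
\end{theorem}

\begin{proof}
\emph{Generators.} Let $U\subset\mC^n$ be the complement of all the divisors $o_i,\Delta_{ij},\tilde\Delta_{ij}$. A point of $U$ consists of $n$ pairs $(z_i,y_i)$ with distinct $z_i$, and a polynomial $h\in B$ with $h(z_i)=y_i^2$. These equations say that
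$$h=h_0+q\cdot\prod_{i=1}^n(z-z_i),$$
where $h_0$ is the polynomial of degree less than $n$ with $h_0(z_i)=y_i^2$, and $q$ is monic of degree $2g+1-n$. Thus the $z_i$, the $y_i$ and the coefficients of $q$ identify $U$ with an open subset of an affine space, and $A^*(U)=\Q$.

By excision, $A^*(\mC^n)$ is spanned by $1$ and by pushforwards from the removed divisors. Each such divisor $D$ is the image of a section $s$ of a projection $\mathrm{pr}:\mC^n\to\mC^{n-1}$, and $s_*\alpha=D\cdot\mathrm{pr}^*\alpha$. Induction on $n$ and \eqref{eq:div} give the stated generators.

\emph{Relations.} For distinct $i,j,k$ we claim that
\begin{equation}\label{eq:rel}
o_i^2=0,\qquad o_i\tau_{ij}=0,\qquad\tau_{ij}^2=-2g\,o_io_j,\qquad\tau_{ij}\tau_{ik}=o_i\tau_{jk}.
\end{equation}
The first relation holds because $A^1(B)=0$, and the second because $o_i\Delta_{ij}=o_io_j$. Since $A^1(\mC)=\Q o_1$, we have $K=(2g-2)o_1$. Hence $\Delta_{ij}^2=(2-2g)o_io_j$, which gives the third. By \eqref{eq:div}, the class $\tau_{ik}$ agrees with $\tau_{jk}$ on $\Delta_{ij}$ and with $-\tau_{jk}$ on $\tilde\Delta_{ij}$. Therefore
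$$\tau_{ij}\tau_{ik}=\tfrac12(\Delta_{ij}+\tilde\Delta_{ij})\tau_{jk}=(o_i+o_j)\tau_{jk}=o_i\tau_{jk}.$$
If an index is repeated in a monomial in the generators, then \eqref{eq:rel} either kills the monomial or lowers its number of factors $\tau$. So the monomials with no repeated index span $A^*(\mC^n)$.

\emph{Independence.} In $H^*(C^n)$, the class $o_i$ is $o$ in position $i$, and $\tau_{ij}$ is
$$\pm\sum_{l=1}^g(\gamma_l\otimes\gamma_{l+g}-\gamma_{l+g}\otimes\gamma_l)$$
in positions $i,j$. Both are $G$-invariant. Let $o_{m_1}\cdots o_{m_s}\tau_{i_1j_1}\cdots\tau_{i_kj_k}$ be a monomial with no repeated index. Since $2k\leq n\leq 2g$, we can form the K\"unneth basis vector with $\gamma_l$ in position $i_l$ and $\gamma_{l+g}$ in position $j_l$ for $1\leq l\leq k$, with $o$ in positions $m_1,\dots,m_s$, and with $1$ elsewhere. It occurs with coefficient $\pm1$ in this monomial, and in no other monomial without repeated index. Hence these monomials are linearly independent in $H^*(C^n)$.
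\end{proof}

\begin{corollary}\label{cor:jxj}
The ring $A^*(J\times_BJ)$ injects into $H^*(J_C\times J_C)^G$.
\end{corollary}

\begin{proof}
The map $\mC^g\to J$ given by $\mo(p_1+\dots+p_g-gw)$ is surjective by Riemann--Roch. Applying \ref{F2} to its square, we get compatible injections
$$A^*(J\times_BJ)\hookrightarrow A^*(\mC^{2g}),\qquad H^*(J_C\times J_C)\hookrightarrow H^*(C^{2g}).$$
The second is $G$-equivariant, because it is so on $H^1$. Now apply Theorem \ref{thm:powers}.
\end{proof}

\section{The flag scheme and the splitting principle}

In this section $\mC\to B$ is any family as in Theorem \ref{B}, with section $w$. We write the arguments for $A^*$. They use only \ref{F1}, \ref{F2}, the projective bundle formula, homotopy invariance and the removal of closed subsets of large codimension, so they apply equally to $H^*$.

\begin{definition}
For a family $E_0$ over $S$, let $F_N(E_0)\to S$ be the scheme of chains
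$$E_N\subset\dots\subset E_1\subset E_0$$
in which each $E_{i-1}/E_i$ has length one on the fibers of $\mC_S$. Let $p_i$ be the support of $E_{i-1}/E_i$.
\end{definition}

To choose $E_i$ is to choose the point $p_i$ and a rank one quotient of $E_{i-1}|_{p_i}$. Let $\xi_i$ be the first Chern class of this quotient. Then $(p_1,\dots,p_N):F_N(E_0)\to\mC_S^N$ is a tower of $N$ projective line bundles with hyperplane classes $\xi_i$ (cf.\ \cite[\S3.1]{HPL}). In particular $F_N(E_0)$ is a smooth variety, and its Chow ring is free over $A^*(\mC_S^N)$ with basis
$$\xi_I=\prod_{i\in I}\xi_i,\qquad I\subset\{1,\dots,N\}.$$

\begin{lemma}\label{lem:flag}
Suppose that $\alpha\in A^k(\V_B)$ vanishes on all split families of degree $d$. Then $\alpha(E_N)=0$ on $F_N(E_0)$ for every split family $E_0=L_1\oplus L_2$ of degree $d+N$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all bases $S$ at once. The case $N=0$ is the hypothesis.

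Let $N\geq1$. Replace $S$ by $S\times\p^{k+1}$ and $L_1$ by $L_1\boxtimes\mo(1)$. This is harmless, since the original family is the restriction to a point of $\p^{k+1}$. Let $t$ be the hyperplane class of $\p^{k+1}$ and put $\lambda_j=c_1(L_j|_{p_1})\in A^1(\mC^N_S)$. Then $\lambda_1-\lambda_2$ is a monic linear polynomial in $t$. Multiplication by it is therefore injective on classes of degree at most $k$, as one sees from the leading coefficient in $t$.

Expand
$$\alpha(E_N)=\sum_{I\subset\{2,\dots,N\}}(\sigma_I+\eta_I\xi_1)\,\xi_I,\qquad\sigma_I,\eta_I\in A^{\leq k}(\mC_S^N).$$
For $j=1,2$, let $Z_j\subset F_N(E_0)$ be the locus where the first quotient is $L_j|_{p_1}$. On $Z_j$ we have $\xi_1=\lambda_j$, and $E_1$ is $L_1(-p_1)\oplus L_2$ or $L_1\oplus L_2(-p_1)$ respectively. So $Z_j=F_{N-1}(E_1)$ for a split family $E_1$ over $\mC_S$, and $\alpha(E_N)$ vanishes on $Z_j$ by induction. The $\xi_I$ with $I\subset\{2,\dots,N\}$ form a basis of $A^*(Z_j)$ over $A^*(\mC^N_S)$, whence
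$$\sigma_I+\eta_I\lambda_1=0=\sigma_I+\eta_I\lambda_2.$$
Subtracting gives $\eta_I=0$, and then $\sigma_I=0$.
\end{proof}

\begin{lemma}\label{lem:split}
If $\alpha\in A^k(\V_B)$ vanishes on all split families of degree $d$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $E$ be a family of degree $d$ over $S$. By \ref{F1} it suffices to show that $\alpha(E)=0$. By Serre vanishing over $\mC_S^{k+1}$, we can choose $m\geq d/2$ such that
$$H^1\big(C_s,E_s^\vee(mw-q_0-\dots-q_k)\big)=0\qquad\text{for all }s\in S\text{ and }q_0,\dots,q_k\in C_s.$$
Put $E_0=\mo(mw)^{\oplus2}$, a split family over $B$, and put $N=2m-d$.

Let $Q\to B$ be the Quot scheme of subsheaves $E'\subset E_0$ of colength $N$. It is smooth over $B$, because $\operatorname{Ext}^1(E',E_0/E')=0$ on each fiber. The projective morphism $F_N(E_0)\to Q$ given by $E_N$ is surjective, because $E_0/E'$ has a composition series. By Lemma \ref{lem:flag} and \ref{F2}, $\alpha$ vanishes on the universal family over $Q$.

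By the choice of $m$, the spaces $\operatorname{Hom}(E_s,E_{0,s})$ form a vector bundle $V\to S$, and evaluation at $k+1$ distinct points of $C_s$ maps $V_s$ onto a product of $k+1$ spaces of $2\times2$ matrices. A homomorphism which is not injective has determinant zero at each of these points. So the open set $V^\circ\subset V$ of injective homomorphisms has complement of codimension greater than $k$, and $A^k(S)\to A^k(V^\circ)$ is an isomorphism. Over $V^\circ$, the family $E$ is pulled back from $Q$. Hence $\alpha(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\poin$ be the Poincar\'e bundle on $\mC\times_BJ$, trivialized along $w$. Every line bundle of degree $e$ on $\mC_S$ is a pullback of $\poin(ew)$, tensored with a line bundle from $S$. So every split family of degree $d$ is, for some $e$, a pullback of
\begin{equation}\label{eq:split}
\big(\poin_1(ew)\otimes T_1\big)\oplus\big(\poin_2((d-e)w)\otimes T_2\big)\qquad\text{over }(J\times_BJ)\times B\mathbb{G}_m^2.
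\end{equation}
Here $\poin_i$ comes from the $i$-th factor $J$, and $T_1,T_2$ are the universal line bundles on $B\mathbb{G}_m^2$. The base of \eqref{eq:split} has Chow ring $A^*(J\times_BJ)[t_1,t_2]$ with $t_i=c_1(T_i)$, and the $e$-th component of $\rho$ is by definition the pullback along \eqref{eq:split}. A class in the kernel of $\rho$ thus vanishes on all split families, and is zero by Lemma \ref{lem:split}.
\end{proof}

\section{The conjecture in rank two}\label{sec:conj}

We return to the family $\mC\to B$ and the fiber $C$ of \S\ref{sec:powers}.

\subsection{Invariant classes on a fiber}\label{sec:inv}
On $C\times Bun_{2,d}C$, write the K\"unneth decompositions
$$c_i(\e)=a_i+\beta_i+f_io,\qquad\beta_i=\sum_{l=1}^{2g}\gamma_l\otimes b_i^l\qquad(i=1,2),$$
where $f_1=d$. We use two classical theorems.
\begin{itemize}
\item \emph{Atiyah--Bott} (\cite[\S2]{AB}; see also \cite[Theorem 4.7]{Hei}). The ring $H^*(Bun_{2,d}C)$ is the free graded-commutative algebra on $a_1,a_2,f_2$ and the $b_i^l$.
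\item \emph{Weyl} \cite[Chapter VI]{Weyl}. The space $(H^{\otimes n})^G$ is zero for odd $n$. For even $n$ it is spanned by the tensors obtained from $\omega^{\otimes n/2}$ by permuting factors, where $\omega\in H\otimes H$ is the symplectic tensor.
\end{itemize}
By the first theorem,
$$H^*(Bun_{2,d}C)=\Q[a_1,a_2,f_2]\otimes\Lambda^*(H\oplus H),$$
where the $i$-th copy of $H$ is the image of $\beta_i:H\simeq H^\vee\to H^{2i-1}(Bun_{2,d}C)$. We let $G$ act through the exterior algebra. Each $\Lambda^pH\otimes\Lambda^qH$ is a direct summand of $H^{\otimes(p+q)}$. So by the second theorem, $\Lambda^*(H\oplus H)^G$ is generated by
\begin{equation}\label{eq:x}
x_1=\sum_{l=1}^gb_1^lb_1^{l+g},\qquad x_2=\sum_{l=1}^gb_2^lb_2^{l+g},\qquad x_3=\sum_{l=1}^g(b_1^lb_2^{l+g}+b_2^lb_1^{l+g}).
\end{equation}

We have $K=(2g-2)o$, $\beta_io=0$, $\beta_i^2=-2x_io$ and $\beta_1\beta_2=-x_3o$. The Taylor expansion of $c_1(\e)^mc_2(\e)^n$ about $(a_1,a_2)$ therefore stops at order two, and gives the formulas \eqref{eq:kappa} in $H^*(Bun_{2,d}C)$. In particular $a_1,a_2,f_2,x_1,x_2,x_3$ are the images of the classes of the same names in \eqref{eq:gens}. Since they generate the invariants,
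\begin{equation}\label{eq:inv}
H^*(Bun_{2,d}C)^G=H^*_\ka.
\end{equation}

\subsection{Proof of Theorem \ref{A}}\label{sec:proofA}
The curves $y^2=z(z-1)\prod_{i=1}^{2g-1}(z-s_i)$ define a map $M_{0,2g+2}\to\h_g$ which factors through $B$. This map is a finite \'etale cover: a lift of a curve consists of an ordering of its Weierstrass points and one of the two isomorphisms with the resulting model. By \ref{F2}, pullback from $\ve(2,d,g)$ to its base change over $M_{0,2g+2}$ is injective, and hence so is pullback to $\V_B$. We obtain a commutative diagram
$$\begin{tikzcd}
A^*(\ve(2,d,g))\arrow[r,hook]&A^*(\V_B)\arrow[r,hook,"\rho"]\arrow[d]&\prod_eA^*(J\times_BJ)[t_1,t_2]\arrow[d,hook]\\
&H^*(Bun_{2,d}C)\arrow[r,hook,"\rho_C"]&\prod_eH^*(J_C\times J_C)[t_1,t_2].
\end{tikzcd}$$
The maps $\rho$ and $\rho_C$ are injective by Theorem \ref{B}, applied over $B$ and over a point. The right vertical map is injective by Corollary \ref{cor:jxj}. This proves injectivity in Theorem \ref{A}.

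To find the image, we check that $\rho_C$ is $G$-equivariant. The class $c_1(\poin)$ lies in $H^1(C)\otimes H^1(J_C)$. It is invariant, because its pullback to $C\times C$ is $\tau_{12}$. With $\ell_i=c_1(\poin_i)$, the Chern roots of \eqref{eq:split} are $t_1+\ell_1+eo$ and $t_2+\ell_2+(d-e)o$. So the $e$-th component of $\rho_C$ is given by
\begin{gather*}
a_1\mapsto t_1+t_2,\qquad a_2\mapsto t_1t_2,\qquad f_2\mapsto(d-e)t_1+et_2+\pi_*(\ell_1\ell_2),\\
\beta_1\mapsto\ell_1+\ell_2,\qquad\beta_2\mapsto t_2\ell_1+t_1\ell_2.
\end{gather*}
All five images are invariant, which shows that $\rho_C$ is equivariant.

By Corollary \ref{cor:jxj}, the right vertical map takes values in the invariants. As $\rho_C$ is injective and equivariant, so does the left vertical map. By \eqref{eq:inv}, the image of $A^*(\ve(2,d,g))$ is contained in $H^*_\ka$. It equals $H^*_\ka$ because the twisted-kappa classes are defined on $\ve(2,d,g)$.\qed

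\section{Relations among the generators}

Let $P=\Q[x_1,x_2,x_3]$ be the polynomial ring with each variable in degree one, and put $\theta=x_1u^2+x_3uv+x_2v^2$. Let $R_n=\Lambda^{2n}(H\oplus H)^G$ and $R=\bigoplus_nR_n$. By \S\ref{sec:inv}, the formulas \eqref{eq:x} define a graded surjection $P\to R$.

\begin{lemma}\label{lem:relations}
The kernel of $P\to R$ is $I_g$.
\end{lemma}

\begin{proof}
The image of $\theta$ is $\sum_l(ub_1^l+vb_2^l)(ub_1^{l+g}+vb_2^{l+g})$, a sum of $g$ commuting elements of square zero. So $I_g$ maps to zero. Put $n'=\min(n,2g-n)$, with $P_{n'}=0$ if $n'<0$. It suffices to prove that
$$\dim(P/I_g)_n\leq\dim P_{n'}\leq\dim R_n.$$

For the first inequality, let $SL_2$ act on $P$ as on the coefficients of the binary form $\theta$. The discriminant $\delta=x_3^2-4x_1x_2$ is invariant, and the coefficients of $\theta^k$ span an irreducible representation $W_k$ of dimension $2k+1$. Counting dimensions gives the classical decomposition $P_n=\bigoplus_{2j+k=n}\delta^jW_k$. The element
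$$\delta x_1^k=x_3\cdot x_1^kx_3-4x_2\cdot x_1^{k+1}$$
of $\delta W_k$ lies in the ideal $(W_{k+1})$, so $\delta W_k\subset(W_{k+1})$ by irreducibility. Hence $\delta^jW_k\subset(W_{j+k})\subset I_g$ when $j+k>g$. The remaining summands of $P_n$ are those with $k\leq n'$, and their dimensions add up to $\dim P_{n'}$.

For the second inequality, the perfect invariant pairing $\Lambda^{2n}\otimes\Lambda^{4g-2n}\to\Lambda^{4g}$ gives $\dim R_n=\dim R_{2g-n}$. We may therefore assume that $n\leq g$. If $i+j+k=n$, the exterior monomial
$$\prod_{1\leq l\leq i}b_1^lb_1^{l+g}\prod_{i<l\leq i+j}b_2^lb_2^{l+g}\prod_{i+j<l\leq n}b_1^lb_2^{l+g}$$
occurs in the image of $x_1^ix_2^jx_3^k$ with coefficient $i!\,j!\,k!$, and in the image of no other monomial. Thus $P_n\to R_n$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{A} and \S\ref{sec:inv} identify the Chow ring with $\Q[a_1,a_2,f_2]\otimes R$ and give \eqref{eq:kappa}. The presentation follows from Lemma \ref{lem:relations}.
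\end{proof}

\begin{corollary}\label{cor:jac}
Let $\jac\to\h_g$ be the universal Jacobian, and let $\Theta\in A^1(\jac)$ restrict to the principal polarization on the fibers. Let $\pi_1,\pi_2,\mu:\jac\times_{\h_g}\jac\to\jac$ be the projections and the sum. Then $P/I_g\simeq A^*(\jac\times_{\h_g}\jac)$ via
$$x_1\mapsto\pi_1^*\Theta,\qquad x_2\mapsto\pi_2^*\Theta,\qquad x_1+x_2+x_3\mapsto\mu^*\Theta.$$
\end{corollary}

\begin{proof}
Pullback to $J\times_BJ$ is injective as in \S\ref{sec:proofA}, so the Chow ring injects into $H^*(J_C\times J_C)^G\simeq R$ by Corollary \ref{cor:jxj}. On $J_C$ we have $\Theta=\sum_{l\leq g}\gamma_l\wedge\gamma_{l+g}$. Hence $x_1,x_2,x_3$ map to the classes \eqref{eq:x} with $b_i^l=\pi_i^*\gamma_l$, and Lemma \ref{lem:relations} applies.
\end{proof}

\begin{rem}\label{rem:genus2}
For $g=2$, the coefficients of $\theta^3$ are, up to scalars,
$$x_1^3,\quad x_1^2x_3,\quad x_1^2x_2+x_1x_3^2,\quad6x_1x_2x_3+x_3^3,\quad x_1x_2^2+x_2x_3^2,\quad x_2^2x_3,\quad x_2^3.$$
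Multiplying the middle one by $x_1$, $x_2$ and $x_3^2$ shows that $I_2$ also contains $x_1x_3^3$, $x_2x_3^3$ and $x_3^5$. These are the ten relations of \cite[Theorem B]{Sah}, and \eqref{eq:gens} is an invertible change of variables from the six generators used there. The formulas \eqref{eq:kappa} give \cite[Theorem C]{Sah}, where the factor $\ka_{0,1,0}^{n-1}\ka_{0,0,1}^{m-1}$ should read $\ka_{0,1,0}^{m-1}\ka_{0,0,1}^{n-1}$. Finally, Corollary \ref{cor:jac} gives \cite[Theorem A]{Sah}, whose seven cubics form another basis of $W_3$.
\end{rem}

\end{document}
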